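# A Fractal Weyl Lower Bound in Sectors for Hyperbolic Surfaces with Unitary Twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a small handle to a convex cocompact hyperbolic surface whose limit set has dimension $\delta$, and we twist the Laplacian by a unitary character. On average over the handle and the character, a sector of opening $\theta$ at the critical line contains at least $\theta^{1-\delta}r^2$ resonances of height at most $r$, up to a power of $|\log\theta|$. The handle changes the dimension by as little as we like. Hence the exponent in the fractal Weyl upper bound for sectors is optimal, for every $\delta\in(0,1)$.

**Contents.** 1. Introduction · 2. Preliminaries and Notation · 3. Iterates of the Transfer Operator · 4. The Scattering Kernel · 5. Attaching a Handle

## 1. Introduction

Let $\Gamma\subset\mathrm{PSL}(2,\mathbb R)$ be a non-elementary Schottky group, let $X=\Gamma\backslash\mathbb H$, and let $\delta(\Gamma)\in(0,1)$ be the dimension of its limit set. For a unitary character $\chi$ of $\Gamma$, the resolvent $(\Delta_{X,\chi}-s(1-s))^{-1}$ continues meromorphically to $\mathbb C$. Its poles, the *resonances*, number $O(r^2)$ in the disc of radius $r$ [DFP1], and they determine the scattering determinant up to an elementary factor [DFP2]. Off the real axis they coincide, with multiplicities, with the zeros of the twisted Selberg zeta function [DP].

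These results leave open where the resonances lie. We study the counting function
$$N_{X,\chi}(\theta,r):=\#\{\text{resonances } s:\ \operatorname{Re}s\ge-\theta r,\ r/4\le\operatorname{Im}s\le r\}$$
for small $\theta>0$. Upper bounds involving the dimension of the trapped set go back to Sjöstrand [Sj], and to Zworski [Zw] for hyperbolic surfaces. In our setting, the estimate of Guillopé–Lin–Zworski [GLZ] (Lemma 2.1 below) and Jensen's formula give
$$\limsup_{r\to\infty}r^{-2}N_{X,\chi}(\theta,r)\le C\,\theta^{1-\delta(\Gamma)},\tag{1.1}$$
uniformly in $\chi$ and locally uniformly in $X$. The *fractal Weyl conjecture* [LSZ] predicts that such bounds are sharp. It is usually stated for strips, that is, for $\theta\asymp1/r$.

The known lower bounds are far from this prediction. Guillopé and Zworski obtained the order $r^2$ in full discs [GZ1] and $\Omega(r^{1-\varepsilon})$ in strips [GZ2]. Jakobson and Naud [JN] obtained local bounds in logarithmic regions, which are polynomial for certain arithmetic groups but have a smaller exponent. More recent work [Dy, Cu, So] improves the upper bounds.

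Our first main result is a lower bound with the fractal exponent. For a Schottky group $\Gamma_0$, normalized as in Section 2, and $x,y\in\mathbb R$, $q>0$, we set
$$g(\zeta)=g_{x,y,q}(\zeta):=x-\frac q{\zeta-y},\qquad\Gamma_g:=\langle\Gamma_0,g\rangle,\qquad X_g:=\Gamma_g\backslash\mathbb H .$$
If $\Gamma_g=\Gamma_0*\langle g\rangle$, we denote by $\chi_z$ the character that is trivial on $\Gamma_0$ and maps $g$ to $z$.

**Theorem A.** *Let $\Gamma_0$ be a non-elementary Schottky group, $\delta=\delta(\Gamma_0)$, and $\varepsilon>0$. There are a compact box $\mathcal B$ of parameters $(x,y,q)$ and a constant $c>0$ with the following properties. For all $g\in\mathcal B$, the group $\Gamma_g=\Gamma_0*\langle g\rangle$ is a Schottky group with $\delta(\Gamma_g)\le\delta+\varepsilon$. For all sufficiently small $\theta>0$,*
$$\liminf_{r\to\infty}\frac1{r^2}\int_{\mathcal B}\int_{|z|=1}N_{X_g,\chi_z}(\theta,r)\,|dz|\,dg\ \ge\ c\,\frac{\theta^{1-\delta}}{|\log\theta|^{1/\delta}} .$$

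Every $\delta\in(0,1)$ occurs, so the exponent in the locally uniform bound (1.1) cannot be improved for any $\delta$. To our knowledge, this is the first lower bound for hyperbolic surfaces that comes arbitrarily close to the fractal Weyl exponent. The topology, the family $\mathcal B$ and the rank of the twist do not depend on $\theta$ or $r$.

Theorem A does not settle the conjecture. It concerns sectors rather than strips, it is an average over a family, and its exponent involves $\delta(\Gamma_0)$ rather than $\delta(\Gamma_g)$.

The second main result is the source of the exponent, and it holds for every surface. Let $L_s$ be the transfer operator of $\Gamma_0$, whose Fredholm determinant $\det(1-L_s)$ is the Selberg zeta function. Let $\sigma_j$ be the singular values of $1-L_s$. For
$$s=2+rw,\qquad w=-\theta+i\lambda,\qquad\tfrac14\le\lambda\le1,\tag{1.2}$$
we define the *floored determinant* $\mathcal D_K(s):=\prod_j\max(\sigma_j,e^{-Kr})$.

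**Theorem B.** *There are $c,\theta_*>0$ such that, for every $K>0$,*
$$\log\mathcal D_K(s)\ge\Bigl(c\,\frac{\theta^{2-\delta}}{|\log\theta|}-o(1)\Bigr)r^2\qquad\text{as }r\to\infty,$$
*uniformly in $0\le\theta\le\theta_*$ and $\lambda$. For $\theta=0$, the fraction is read as $0$.*

Thus the zeta function can fall short of its expected size only through singular values smaller than $e^{-Kr}$ for every $K$. The handle serves to compensate for these.

The proof of Theorem B uses Cartan's Wronskian method [Ca] in the potential-theoretic form of Eremenko and Sodin [ES]. It also uses reflection coupling [LR] and a pruning argument of Peres and Schlag [PS]. The use of plurisubharmonicity in auxiliary parameters to produce resonances is due to Christiansen [Ch]. A further essential input is a theorem of Karp and Purbhoo [KP], recalled in Section 4.

**Structure of this article.** Section 2 fixes the notation. In Section 3 we prove a zero estimate for the iterates of $L_s$ and deduce Theorem B. In Section 4 we transfer this bound to the scattering kernel. In Section 5 we attach the handle and prove Theorem A.

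## 2. Preliminaries and Notation

Throughout, $s$ is as in (1.2) and $r$ is large. The constants $c,C$ depend only on $\Gamma_0$. The constants $c',C'$ may also depend on previously fixed parameters, but not on $r$ or $\theta$. Implied constants in $O(r)$ and $o(r^2)$ may depend on everything except $r$. We write $s_j(A)$ for singular values in decreasing order, and $\Lambda^NA$ for exterior powers.

Let $\gamma_a$ be Schottky generators and their inverses $\gamma_{\bar a}$. Let $D_a$ be open discs centred on $\mathbb R$ with $\gamma_a(\hat{\mathbb C}\setminus\overline{D_{\bar a}})=D_a$. We fix concentric discs $D_a\Subset D_a'\Subset D_a^*\Subset D_a''$ such that the $D_a''$ have disjoint closures. After a conjugation, these closures avoid $\{|x|\le5\}$.

For $a\ne\bar b$ we have $\gamma_a(\overline{D_b''})\subset D_a$. Hence $\gamma_a$ contracts the Poincaré metric $d$ of $\bigsqcup D_b''$ by a factor $\beta_0<1$. The set
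$$\mathcal C:=\bigcup_aD_a'\setminus\bigcup_{a\ne\bar b}\gamma_a(D_b'')$$
contains a neighbourhood of each circle $\partial D_a$.

On the Hardy space $H=\bigoplus H^2(D_b)$, the transfer operator is
$$Lf(x)=L_sf(x):=\sum_{a\ne\bar b}\gamma_a'(x)^sf(\gamma_ax),\qquad x\in D_b .$$
Then $Z_0(s):=\det(1-L)$ is the Selberg zeta function of $\Gamma_0$, and the same holds with twists [Bo, Chapter 15], [FP]. Following [GLZ], we also let $L$ act on the Bergman space $H_h$ of the $h$-neighbourhood $\Omega_h$ of the limit set $\Lambda$ in the metric $d$. The determinant is the same on $H_h$.

**Lemma 2.1.** *On $H$ we have $s_j(L)\le e^{Cr-cj}$. On $H_h$ we have*
$$s_j(L)\le C_h\exp\bigl(Cr(\theta+h)-cjh^\delta\bigr).$$
*Given $\kappa>0$, there are $\theta_*,c',C'>0$ such that $s_{\lceil\kappa r\rceil}(L^n)\le e^{r(C'-c'n)}$ on $H$, for $\theta\le\theta_*$, each $n$, and large $r$.*

*Proof.* On $\Omega_h$ the weights are $O(e^{Cr(\theta+h)})$, and the maps $\gamma_a$ take values in $\Omega_{\beta_0h}$. This set is covered by $O(h^{-\delta})$ discs whose doubles lie in $\Omega_h$. Taylor expansion in these discs gives the bound on $H_h$. The bound on $H$ follows in the same way.

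Choose $h$ with $h^{1-\delta}\ll\kappa$, let $\theta_*\le h$, and put $k=\lceil\kappa r\rceil$. Then $\|\Lambda^kL\|^{1/k}\le e^{-c'r}$ on $H_h$. A fixed power of $L$ maps $H_h$ to $H$, which gives the last claim. ∎

We call a sequence $F=(F_r)$ of holomorphic functions of several variables *admissible* if $r^{-1}\log|F_r|$ is locally uniformly bounded above. Along a subsequence, $r^{-1}\log|F_r|$ converges in $L^1_{\rm loc}$ to a plurisubharmonic function $[F]$, or tends to $[F]\equiv-\infty$. We pass to subsequences without comment, and in Section 3 we let $w$ converge along them. We use three standard facts [Hö].

- The relations $[FG]=[F]+[G]$ and $[F+G]\le\max([F],[G])$ hold at every point.
- On compact sets, $\limsup\sup r^{-1}\log|F_r|\le\sup[F]$ (Hartogs' lemma). On open sets, $\liminf\sup r^{-1}\log|F_r|\ge\sup[F]$.
- Let $u\ge0$ be superharmonic in a planar domain. Its means over fixed discs, circles or segments are bounded by a constant times its value at any point of a fixed compact set. We call this the *weak Harnack inequality*.

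For a measure $\nu$ we set $I\nu(x):=\int|x-z|^{-1}d\nu(z)$.

## 3. Iterates of the Transfer Operator

The function $L^nf$ is a sum of exponentially many oscillating terms. We show that the number of zeros of their Wronskian near $\Lambda$ does not increase with $n$. This limits the cancellation between the terms, uniformly in $n$.

### 3.1. Three Lemmas from Potential Theory

For a list $\mathcal V=(f_1,\dots,f_M)$ of admissible sequences on a disc, we set $S:=\det(f_i(x_j))$ and
$$p(x):=[S](x,\dots,x),\qquad v(x,x'):=[S](x,x',\dots,x'),\qquad\Theta(x,x'):=v(x,x')-p(x').$$
The variables are identified *after* the limit is taken. The function $p$ plays the role of the logarithm of the Wronskian, and $\Theta$ is considered only where $p(x')>-\infty$.

For admissible $f$ in the span of $\mathcal V$, Cramer's rule gives
$$[f](x)\le[f](x')+\Theta(x,x').\tag{3.1}$$
If $\mathcal V$ is a concatenation of lists $\mathcal V_a$, Laplace's expansion gives
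$$\psi:=\sum_ap_a-p\ge0,\qquad\Theta(x,x')\le\max_a\Theta_a(x,x')+\psi(x').\tag{3.2}$$

**Lemma 3.1.** *If $\sigma$ is the reflection in a line, then $x\mapsto v(\sigma x,x)$ is subharmonic or identically $-\infty$.*

*Proof.* We regard $S$ as a kernel of rank at most $M$ between $x_1$ and $(x_2,\dots,x_M)$, and let $S_l(\mathbf x,\mathbf y)$ denote its $l\times l$ minors. Fix $x_0$ with $v_0:=v(\sigma x_0,x_0)>-\infty$, and put $P=(\sigma x_0;x_0,\dots,x_0)$.

At $(P,\dots,P)$ we have $[S_l]\le lv_0$. Equality holds for $l=1$, and $S_{M+1}=0$. Let $l$ be maximal with equality. There are $\eta>0$ and a closed polydisc about $P$ on which, for large $r$,
$$|S|\le e^{r(v_0+\eta/l)},\qquad|S_{l+1}|\le e^{r((l+1)v_0-3\eta)}.$$
Let $(\mathbf p,\mathbf q)$ maximize $|S_l|$ there, so that $|S_l(\mathbf p,\mathbf q)|\ge e^{r(lv_0-\eta)}$.

Any matrix $A$ satisfies $s_1(\Lambda^lA)s_2(\Lambda^lA)\le\|A\|^{l-1}\|\Lambda^{l+1}A\|$. We apply this to the $2l\times2l$ matrix of values of $S$ with rows $\mathbf x,\mathbf p$ and columns $\mathbf y,\mathbf q$. This yields
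$$S_l(\mathbf x,\mathbf y)=A(\mathbf x)B(\mathbf y)+O(e^{r(lv_0-\eta)}),$$
where $A=S_l(\cdot,\mathbf q)$ and $B=S_l(\mathbf p,\cdot)/S_l(\mathbf p,\mathbf q)$.

The function $\ell(x):=l^{-1}\bigl([A](\sigma x,\dots,\sigma x)+[B](x,\dots,x)\bigr)$ is subharmonic. It satisfies $\ell(x_0)=v_0$, and $\ell(x)\le\max(v(\sigma x,x),v_0-\eta/l)$ near $x_0$. Hence $v(\sigma x,x)$ minus a smooth strictly superharmonic function cannot have a local maximum at $x_0$. Together with upper semicontinuity, this proves the claim. ∎

For a closed disc $Y\subset\hat{\mathbb C}$ and $x\notin Y$, the set $\Xi_Y(x):=\{2w/(y-x):y\in Y\}$ is a Euclidean disc. Its support function is
$$\phi_Y(x;h):=\max_{\xi\in\Xi_Y(x)}\operatorname{Re}(\xi h).$$

**Lemma 3.2.** *Let $x_0\in D_b''$. For $a\ne\bar b$, let $f_a$ be admissible with $[f_a](x)\le\phi_{\overline{D_{\bar a}''}}(x_0;x-x_0)$ near $x_0$. If $[\sum f_a](x_0)<0$, then $[f_a](x_0)<0$ for all $a$.*

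*Proof.* Order the discs $D_{\bar a}''$ cyclically along $\hat{\mathbb R}$, starting after $D_b''$. Let $Y$ be the closure of the first one, and let $u$ be the corresponding limit $[f_a]$. The remaining discs lie in a closed disc $Y'$ that avoids $Y$ and $x_0$. Since $[\sum f_a]$ is bounded by a negative constant near $x_0$, we have $u\le\min(\phi_Y,\phi_{Y'})$ near $x_0$.

The discs $\Xi_Y$ and $\Xi_{Y'}$ are disjoint. After subtracting a linear function and applying a rigid motion, we may therefore assume that $x_0=0$, that $u\le C'|x|$, and that $u\le-c'|x|$ for real $x$.

On a small upper half-disc, $u$ is then bounded by $\frac{2c'}\pi\operatorname{Im}(x\log x)-c'\operatorname{Re}x$ plus a multiple of the harmonic measure of the arc. The same holds in the lower half-disc. So the mean of $u$ over $|x|=\rho$ is at most $-c'\rho\log(1/\rho)+O(\rho)$, with a new $c'>0$. This shows $u(x_0)<0$. We remove this summand and repeat the argument. ∎

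**Lemma 3.3.** *Let $c_0>0$. Let $\psi\ge0$ be a difference of subharmonic functions on $D_b''$, with $\Delta\psi=2\pi(\mu-\nu)$, $\mu,\nu\ge0$ and $\|\mu\|\le\kappa$. Suppose that $\psi=0$ on $D_b^*\cap\{I\mu<c_0\}$.*

1. *Let $B$ be a disc with $2B\subset D_b^*$ on which the mean of $I\mu$ is at most $c_0/2$. Then the mean of $\psi$ over $B$ is at most $C\mu(2B)$.*
2. *If $\kappa$ is small, depending on $c_0$, then $\nu(D_b')\le\mu(D_b'')$.*

*Proof.* (1) Let $G\mu\ge0$ be the Green potential of $\mu$ in $2B$. Then $\psi+G\mu\ge0$ is superharmonic. The function $\psi$ vanishes on half of $B$, and the mean of $G\mu$ over $B$ is $O(\mu(2B))$. The weak Harnack inequality gives the claim.

(2) Centre $D_b'$ at $0$, and let $\rho_0$ be its radius. Suppose that $\nu(D_b')\ge\mu(D_b'')+e$ with $0<e\le\kappa$, and put $m(\rho):=e+\mu\{|z|\ge\rho\}$. By Jensen's formula, the mean of $\psi$ over $|x|=\rho$ is at least $c(\rho'-\rho)m(\rho')$ whenever $\rho_0\le\rho<\rho'$.

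Set $h_i=2^{-i/2}h_0$ and $\rho_{i+1}=\rho_i+Ph_i$, with $P$ large and $Ph_0$ small. Assume that $m(\rho_j)\le2^{1-j}\kappa$ for $j\le i$. On the discs of radius $h_i$ centred on $|x|=\rho_i+3h_i$, the mean of $I\mu$ is at most
$$C\sum_j2^{-j}\kappa/h_j\le c_0/2 .$$
We sum (1) over a cover of this circle with bounded overlap. This gives $cPh_i^2\,m(\rho_{i+1})\le Ch_i^2\,m(\rho_i)$, and hence $m(\rho_{i+1})\le m(\rho_i)/2$. By induction $m(\rho_i)\to0$, which contradicts $e>0$. ∎

### 3.2. The Zero Estimate

For a measure $\nu_n$ on $\bigcup D_a'$, let $\mu_{n+1}$ denote its pull-back, which equals $\sum_{a\neq\bar b}\gamma_a^*\nu_n$ on $D_b''$. Note that $\|\mu_{n+1}\|=\|\nu_n\|-\nu_n(\mathcal C)$.

**Proposition 3.4.** *There are $\epsilon,c_0,\kappa_0>0$ with the following property. Let $f$ be admissible on $\bigcup D_b$ and rational on each $D_b$, of total degree at most $\kappa r$ with $\kappa\le\kappa_0$. Put $u_n:=[L^nf]$. Then there are measures $\nu_n$ such that:*

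1. *$\|\nu_0\|\le\kappa$ and $\|\nu_{n+1}\|\le\|\nu_n\|-\nu_n(\mathcal C)$.*
2. *For $n\ge1$, $x,x'\in\overline{D_b}$, $d(x,x')\le\epsilon$ and $I\nu_n(x')<\infty$,*
$$u_n(x)\le u_n(x')+C|x-x'|+\int\log\Bigl(1+\frac{|x-x'|}{|x'-z|}\Bigr)d\nu_n(z).$$
3. *If $x\in D_b$ and $I\mu_{n+1}(x)<c_0$, then for all $a\ne\bar b$,*
$$u_{n+1}(x)\ge u_n(\gamma_ax)+\operatorname{Re}\bigl(w\log\gamma_a'(x)\bigr).$$

*Proof.* Let $\mathcal V_0^b$ consist of $f|_{D_b}$, rescaled to have a finite limit. If $f|_{D_b}$ vanishes, we take the constant $1$ instead. On $D_b''$, let $\mathcal V_{n+1}^b$ be the concatenation of the lists
$$\mathcal V_a:=(\gamma_a')^s\cdot\mathcal V_n^a\circ\gamma_a,\qquad a\ne\bar b .$$
Then $L^nf$ lies in the span of $\mathcal V_n^b$. Let $\nu_n$ be the Riesz measure of the associated function $p$ on $D_b'$ (on $D_b$ if $n=0$).

We prove by induction that $p\not\equiv-\infty$, that $\|\nu_n\|\le\kappa$, and that, with $h=x-x'$,
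$$\Theta(x,x')\le\phi_{\hat{\mathbb C}\setminus D_b''}(x';h)+\int\log\Bigl(1+\frac{|h|}{|x'-z|}\Bigr)d\nu_n(z)\tag{3.3}$$
for $x,x'\in\overline{D_b}$ with $d(x,x')\le\epsilon$. By (3.1), this implies (2).

For $n=0$ we need (3.3) only on the sets $\gamma_b(\overline{D_{b'}''})\Subset D_b$. There it follows by factoring $f$. The zeros and poles outside $D_b$ contribute $O(\kappa|h|)$, whereas the support function is at least $c|h|$.

*Step 1: Transport.* Assume the claim for $n$, and write $\mu=\mu_{n+1}$. Möbius maps satisfy
$$\frac{2\gamma'(x)}{\gamma y-\gamma x}+\frac{\gamma''(x)}{\gamma'(x)}=\frac2{y-x}.$$
Hence, for $x,x'\in D_b^*$ with $d(x,x')\le\epsilon/\beta_0$, (3.3) gives
$$\Theta_a(x,x')\le\phi_{\overline{D_{\bar a}}}(x';h)+C|h|\bigl(|h|+\kappa+I\mu(x')\bigr).\tag{3.4}$$
The errors will be absorbed by the margin
$$\phi_{\overline{D_{\bar a}}}(x';h)+c|h|\le\phi_{\overline{D''_{\bar a}}}(x';h)\le\phi_{\hat{\mathbb C}\setminus D_b''}(x';h).\tag{3.5}$$
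For small $c_0$ and $\kappa_0$, at each $x_0\in D_b^*$ with $I\mu(x_0)<c_0$ we obtain
$$\Theta_a(x,x_0)\le\phi_{\overline{D''_{\bar a}}}(x_0;x-x_0)\qquad\text{near }x_0 .$$
Now (3) follows from (3.1) and Lemma 3.2, applied to the summands of $L(L^nf)$ rescaled so that their largest limit at $x_0$ is $0$.

*Step 2: No cancellation.* We claim that $\psi(x_0)=0$ at such points $x_0$. Choose tuples $\mathbf x_a\to(x_0,\dots,x_0)$ with $r^{-1}\log|S_a(\mathbf x_a)|\to p_a(x_0)$. Let $f_{a,j}$ be the Lagrange basis of the span of $\mathcal V_a$ for the nodes $\mathbf x_a$. By Hartogs' lemma, $[f_{a,j}]\le\Theta_a(\cdot,x_0)$.

Suppose that $\psi(x_0)>0$. Then the Gram determinant of all the $f_{a,j}$, on a small disc about $x_0$, is exponentially small. So there are coefficients with $\max|c_{a,j}|=1$ and $[\sum c_{a,j}f_{a,j}](x_0)<0$. Lemma 3.2 gives $[\sum_jc_{a,j}f_{a,j}](x_0)<0$ for every $a$. This is impossible, because the values at the nodes are the $c_{a,j}$.

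In particular, the new function $p$ is not identically $-\infty$. Lemma 3.3(2) now gives $\|\nu_{n+1}\|\le\|\mu\|$, which is (1).

*Step 3: The bound (3.3).* Let $\sigma$ be the reflection that exchanges $x$ and $x'$. Let $\ell$ be the Euclidean length corresponding to the hyperbolic length $\epsilon$ at their midpoint. Consider the half-disc containing $x'$, centred at the midpoint, with diameter on the mirror and with radius $R$, where $2R/\ell\in[\beta_0^{-1/3},\beta_0^{-2/3}]$.

Let $\omega$ and $G$ be its harmonic measure and Green function at $x'$. By Lemma 3.1 and the Poisson–Jensen formula for $p$,
$$\Theta(x,x')\le\int\Theta(\sigma\zeta,\zeta)\,d\omega(\zeta)+\int G(z)\,d\nu_{n+1}(z).$$
Here $G(z)\le\log(|z-x|/|z-x'|)$, which gives the integral in (3.3).

On the diameter, $\Theta(\sigma\zeta,\zeta)=0$. On the arc, (3.2) and (3.4) give
$$\Theta(\sigma\zeta,\zeta)\le\max_a\phi_{\overline{D_{\bar a}}}(x';\sigma\zeta-\zeta)+C\epsilon\bigl(\epsilon+\kappa+I\mu(\zeta)\bigr)+\psi(\zeta).$$
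The first term is linear in $\zeta$ on the half-disc, because $\sigma\zeta-\zeta$ is a nonnegative multiple of $h$. Its integral is therefore $\max_a\phi_{\overline{D_{\bar a}}}(x';h)$.

The density of $\omega$ on the arc is $O(|h|/\epsilon^2)$. We average over $R$. The mean of $I\mu$ is $O(\kappa/\epsilon)$, and the mean of $\psi$ is $O(\kappa)$ by Lemma 3.3(1). So the remaining terms contribute $O(|h|(\epsilon+\kappa/\epsilon))$. By (3.5) this is absorbed if we choose first $\epsilon$ and then $\kappa_0$ small. ∎

### 3.3. Growth and Almost Invariant Vectors

**Proposition 3.5.** *Let $\theta>0$ be small and $\kappa=c\theta^{1-\delta}/|\log\theta|$. Let $f$ be a polynomial of degree at most $\kappa r$, regarded as an element of $H$. For each $n$ and large $r$,*
$$\|L^nf\|\ge e^{r(c\theta n-C)}\|f\| .$$

*Proof.* It suffices to treat an arbitrary sequence of such polynomials with $\|f\|=1$. Let $T$ be the Bowen–Series map, and let $\mathfrak m$ be its invariant measure of dimension $\delta$ on $\Lambda$. This measure is Ahlfors regular and Gibbs [Bo]. Put $\varrho=c_1\theta$, with $c_1$ small. Ahlfors regularity gives
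$$\int_\Lambda\int\frac{d\mu_j(z)}{|\xi-z|+\varrho}\,d\mathfrak m(\xi)\le C\kappa\varrho^{\delta-1}.$$
Choose $P\asymp|\log\theta|$ such that cylinders of length $P$ have diameter at most $\varrho$. There is then a union $B_j$ of such cylinders, with $\mathfrak m(B_j)\le C\kappa\varrho^{\delta-1}$, such that every $\xi\in\Lambda\setminus B_j$ lies within $\varrho$ of a point where $I\mu_j<c_0$.

Let $G_j:=\bigcap_{1\le i\le j}T^{-i}(\Lambda\setminus B_i)$. The set $G_{j-P}$ is a union of cylinders of length $j$. So the Gibbs property and our choice of $\kappa$ give
$$\mathfrak m(G_{j-1}\setminus G_j)\le C\,\mathfrak m(G_{j-P})\,\mathfrak m(B_j)\le\frac{\mathfrak m(G_{j-P})}{4P}.$$
By induction, $\mathfrak m(G_j)\ge(1-\frac1{2P})\mathfrak m(G_{j-1})$. Hence there exists $\xi\in G_n$.

Pick $x_j$ within $\varrho$ of $T^j\xi$ with $I\mu_j(x_j)<c_0$. Factoring $f$ and using Proposition 3.4(3), we get $u_1(x_1)\ge-C$. Parts (2) and (3) of that proposition give
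$$u_{j+1}(x_{j+1})\ge u_j(x_j)+\theta\log|T'(T^j\xi)|-C\varrho .$$
Since $|(T^n)'|\ge ce^{cn}$, we obtain $u_n(x_n)\ge c\theta n-C$ if $c_1$ is small. ∎

**Proposition 3.6.** *Let $\theta\le\theta_*$ and $0<\eta\le1$. For each $n$ and large $r$, any subspace of $H$ on which*
$$\|(1-L)^lf\|\le e^{-\eta r}\|f\|\qquad\text{for }1\le l\le n$$
*has dimension at most $C_\eta r/n$.*

*Proof.* By Lemma 2.1 the dimension is at most $Cr$, so we may assume that $n$ is large. Suppose that the dimension is at least $\beta r$ along a sequence.

Let $\epsilon_1=c\eta$. Choose a finite set $\mathcal X$, at distance $\epsilon_1$ inside the circles $\partial D_b$, that comes within $2\epsilon_1$ of each of their points. The subspace contains a unit vector $f$ that vanishes to order $\beta'r$ on $\mathcal X$, where $\beta'=\beta/(2|\mathcal X|)$. Then $[f]\le-\eta$ on the discs of radius $\rho=\frac12\epsilon_1e^{-\eta/\beta'}$ about $\mathcal X$. Moreover, $L^jf=f+O(2^je^{-\eta r})$ for $j\le n$.

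We replace $f$ by a rational function. Let $k=\lceil\kappa_0r/4\rceil$ and $n'=\lfloor n/(C_1+1)\rfloor$, with $C_1$ large. Let $\Pi$ be the projection onto the first $k$ right singular vectors of $L^{C_1n'}$. Cauchy's formula writes $\Pi Lf$ as an integral of the vectors $\Pi Lk_y$, where $k_y$ is the Cauchy kernel on $D_b$ with pole $y\in\partial D_b$. By Carathéodory's theorem, there is a combination $\tilde f$ of $2k+1$ such kernels, with coefficient sum $O(1)$ in absolute value, such that $\Pi L\tilde f=\Pi Lf$. Lemma 2.1 gives
$$\|L^j(f-\tilde f)\|\le e^{-r}\qquad\text{for }C_1n'<j\le(C_1+1)n' .$$

Apply Proposition 3.4 to $\tilde f$. For each of these $n'$ values of $j$, we have $u_j\ge0$ at some point $x$ of some circle $\partial D_b$. We also have $u_j\le-\eta$ on a disc of radius $\rho$ near $x$. Averaging part (2) over $x'$ in that disc yields
$$\eta\le C\epsilon_1+C(1+\eta/\beta')\,\nu_j(\mathcal C).$$
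Thus $\nu_j(\mathcal C)\ge c\min(\eta,\beta')$. By part (1), $n'\min(\eta,\beta')\le C$, and so $\beta\le C_\eta/n$. ∎

*Proof of Theorem B.* It suffices to work along a sequence on which $w$ converges. Raise all singular values of $1-L$ that are below $e^{-Kr}$ to this value, and call the resulting operator $A$. Then $|\det A|=\mathcal D_K$. Set
$$Q_n:=\sum_{l=0}^n(A^l)^*A^l,\qquad q_n:=\frac12\log\det\frac{Q_n}{n+1},\qquad V_n:=\frac12\operatorname{Tr}\log^+\bigl((Q_n-1)^{-1}\bigr).$$
We have $Q_n-1=A^*Q_{n-1}A$. Apart from $O(r)$ of them, the eigenvalues of $Q_n$ approach $n+1$ exponentially fast. Therefore
$$\log\mathcal D_K=q_n-q_{n-1}-V_n+O(r).$$
The sequence $V_n$ is decreasing. So for $n_0<n_1$,
$$\log\mathcal D_K\ge\frac{q_{n_1}-q_{n_0}}{n_1-n_0}-V_{n_0}-O(r).\tag{3.6}$$
Here $q_{n_0}\le C_{n_0}r^2$, and $q_{n_1}\ge-O(r)$ because $Q_{n_1}\ge1$.

Order the singular values as $\sigma_1\le\sigma_2\le\dots$. Along a subsequence, $r^{-1}\log^+(1/\sigma_{\lceil\beta r\rceil})$ converges to a decreasing function $m(\beta)\in[0,\infty]$, supported in $[0,C]$. Likewise $r^{-2}\sum\log^+\sigma_j$ converges to some $d_+\le C$. Thus
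$$r^{-2}\log\mathcal D_K\to d_+-\int\min(m,K).$$

If $K\ge Cn_0$, the powers $A^l$ with $l\le n_0$ differ negligibly from $(1-L)^l$. We combine Proposition 3.6 with $Q_{n_0}-1\ge A^*A$ and obtain
$$\limsup r^{-2}V_{n_0}\le C\eta+\int_0^{C_\eta/n_0}\min(m,K).\tag{3.7}$$
Take $\eta=1$ and $K=Cn_0$, and let $n_1\to\infty$ in (3.6). This shows that $\int\min(m,K)$ is bounded independently of $K$. Hence $m$ is integrable.

Now fix $\eta,n_0,n_1$, and let $K$ be large. The operator $L^{n_1}$ is a linear combination of the $(1-L)^l$ with $l\le n_1$. So Proposition 3.5 gives $q_{n_1}\ge(\kappa(c\theta n_1-C)-o(1))r^2$. From (3.6) and (3.7), letting $K\to\infty$ and then $n_1\to\infty$, we get
$$d_+-\int m\ \ge\ c\theta\kappa-C\eta-\int_0^{C_\eta/n_0}m .$$
Finally let $n_0\to\infty$ and $\eta\to0$. If $\theta=0$, we use $q_{n_1}\ge-O(r)$ instead. ∎

## 4. The Scattering Kernel

In this section we show that the small singular values of $1-L$ can be detected in an arbitrarily small disc at the end of a funnel. For $|x|,|y|\le5$ and $Z_0(s)\ne0$, we set
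$$e_y(\zeta):=((\zeta-y)^2)^{-s},\qquad\operatorname{ev}f(x):=\sum_a\gamma_a'(x)^sf(\gamma_ax),\qquad R:=(1-L)^{-1},$$
$$\mathcal K(x,y):=(\operatorname{ev}Re_y)(x),\qquad\mathcal K^+(x,y):=\mathcal K(x,y)+e_y(x).$$
Thus $\mathcal K^+$ is the Poincaré series that represents the scattering matrix of $\Gamma_0\backslash\mathbb H$, up to a gamma factor.

For a kernel $\mathcal K$, we denote by $\mathcal K[x,y;\rho,\rho']$ the matrix
$$\Bigl(\rho^m\rho'^n\,\frac{\partial_x^m\partial_y^n\mathcal K(x,y)}{m!\,n!}\Bigr)_{m,n\ge0}$$
on $\ell^2$, and we omit $\rho'$ if it equals $\rho$. For our kernel, $\mathcal K[x,y;\rho]=P_\rho RQ_\rho$. Here $P_\rho f$ is the sequence of scaled Taylor coefficients of $\operatorname{ev}f$ at $x$, and $Q_\rho\psi=\sum\psi_n\rho^n\partial_y^ne_y/n!$.

**Lemma 4.1.** *For $|x|\le\frac12$ and $2\rho\le\rho'\le1$,*
$$\|f\|\le\rho^{-Cr}\bigl(\|P_\rho f\|+\|(1-L)f\|\bigr),\qquad\|P_{\rho'}f\|\le(\rho'/\rho)^{Cr}\bigl(\|P_\rho f\|+\|(1-L)f\|\bigr).$$
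*The same holds for the transposes of $Q_\rho$ and $L$.*

*Proof.* Let $F=\operatorname{ev}f=\sum F_a$. The summand $F_a$ continues analytically along paths outside $D_{\bar a}$, with monodromy $e^{\pm4\pi is}$ around that disc. We have $|e^{\pm4\pi is}-1|\ge\frac12$. So $F_a$ is recovered from $F$ by continuation along a fixed loop. Applying the three circles theorem along fixed chains of discs, we get
$$\|Lf\|\le e^{Cr}\Bigl(\sup_{|x|\le1}|F|\Bigr)^c\|f\|^{1-c}.$$
Consequently, $\|f\|\le e^{Cr}(\sup_{|x|\le1}|F|+\|(1-L)f\|)$.

The function $\log\max(\|P_\rho f\|,\|(1-L)f\|)$ is convex and increasing in $\log\rho$. By the last estimate it increases by at most $Cr$ between $\rho=2$ and $\rho=3$. Its slope is therefore at most $Cr$ for $\rho\le2$. This gives both inequalities.

For a functional $\ell=\sum\ell_a$ on $H$, the same monodromy argument recovers $\ell_a(e_y)$ from $\ell(e_y)$. The expansion of $\ell_a(e_y)$ at $y=\infty$ has as coefficients the moments of $\ell_a$, multiplied by $(2s)_n/n!$. Since
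$$|2s+n|\ge c(n+r),\tag{4.1}$$
these factors are at least $c^n$ in modulus. Interpolating with the trivial bound on the moments gives
$$\|\ell L\|\le e^{Cr}\Bigl(\sup_{|y|\le1}|\ell(e_y)|\Bigr)^c\|\ell\|^{1-c}.$$
We conclude as before. ∎

We define
$$\mathcal N(K;x,y,\rho):=\max_{N\ge0}\Bigl(\log\bigl(|Z_0|\,\|\Lambda^N\mathcal K[x,y;\rho]\|\bigr)-KrN\Bigr)=\log|Z_0|+\sum_j\log^+\bigl(e^{-Kr}s_j\bigr),$$
where $s_j=s_j(\mathcal K[x,y;\rho])$. We omit $x,y$ if both are $0$. Since $Z_0\Lambda^N\mathcal K$ is entire in $s$, the function $\mathcal N$ is plurisubharmonic in $(s,K,\log\rho)$ when we extend it to depend on the real parts of the last two variables. It is increasing in $\rho$.

**Lemma 4.2.** *Let $0<K\le1$ and $\rho_0=cK$. After decreasing $\theta_*$, we have*
$$c\,\frac{\theta^{2-\delta}}{|\log\theta|}-o(1)\ \le\ r^{-2}\mathcal N(K';x,y,\rho)\ \le\ C\theta^{2-\delta}+o(1)$$
*for $K/4\le K'\le K$, $|x|,|y|,\rho\le\rho_0$ and $0\le\theta\le\theta_*$.*

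*Proof.* Lemma 4.1 gives factorizations $R=AP_\rho R+B_1$ and $R=RQ_\rho A'+B_2$. Hence
$$R=A\,\mathcal K[x,y;\rho]\,A'+B,$$
where $A,A',B$ have norm at most $\rho^{-Cr}$. So $\sigma_j^{-1}\le\rho^{-Cr}(s_j+1)$. This yields $\mathcal N\ge\log\mathcal D_{K''}$ for $K''=C\log(1/\rho)$, and Theorem B gives the lower bound.

For the upper bound, let $\theta\le h\le\theta_*$ and $n_0=\lceil C\log(1/h)\rceil$. We write
$$\mathcal K[x,y;\rho]=\sum_{n<n_0}P_\rho L^nQ_\rho+(P_\rho L^{n_0})RQ_\rho,$$
with $R$ acting on $H_h$. The maps involved are evaluated within $O(\rho_0+h)$ of the real axis. Thus the sum, $P_\rho L^{n_0}$ and $Q_\rho$ have norm at most
$$C_h\exp\bigl(Cr(\rho_0+h\log(1/h))\bigr)\le e^{Kr/10}.$$
It follows that $\mathcal N\le\sum\log(1+s_j(L|_{H_h}))$. By Lemma 2.1, this is at most $Ch^{2-\delta}r^2+O(r)$. ∎

By Lemma 4.2, only $O(r)$ singular values of $\mathcal K[x,y;\rho]$ exceed $e^{Kr/3}$. We will use the following consequence repeatedly.

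> (∗) Multiplying the matrix by operators of norm $O(1)$, or adding an operator of norm at most $e^{Kr/4}$, increases $\mathcal N(K)$ and $\mathcal N(K/2)$ by at most $O(r)$.

In particular, $\mathcal N$ is monotone up to $O(r)$ under compact inclusions of discs.

Fix $\eta\in C_c^\infty((\frac14,1))$ with $\eta\ge0$ and $\int\eta=1$. Let $U(w,k)$ be plurisubharmonic, depend on $k\in\mathbb C^d$ only through $\operatorname{Re}k$, and satisfy $|U|\le A$. Then
$$\overline U(\theta,k):=\int U(-\theta+i\lambda,k)\,\eta(\lambda)\,d\lambda+CA\theta^2\quad\text{is convex in }(\theta,k).\tag{4.2}$$
To see this, integrate the Laplacian along a complex line with real direction against $\eta$, and move the two $\lambda$-derivatives onto $\eta$.

The last ingredient is an inequality for Wronskians. For holomorphic functions $F_1,\dots,F_N$ and a partition $\alpha$, let $c_\alpha(x)$ be the minor of their Taylor coefficients at $x$ with orders $\alpha_i+N-i$. Set
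$$\|F\|_{x,t}:=\Bigl(\sum_\alpha|c_\alpha(x)|^2t^{2|\alpha|}\Bigr)^{1/2}.$$
This is $t^{-N(N-1)/2}$ times the norm of $F_1\wedge\dots\wedge F_N$ in the Hardy space of the disc $D(x,t)$. The minor $W:=c_\emptyset$ is a constant multiple of the Wronskian.

**Lemma 4.3.** *If the $F_i$ are polynomials, then for all $t,R>0$,*
$$\log\|F\|_{x,t}\le\max_{|x'-x|=R}\log|W(x')|+\frac tR\deg W .$$

*Proof.* By continuity and translation, we may assume $x=0$ and $W(0)\ne0$. Let $-z_1,\dots,-z_n$ be the zeros of $W$.

Karp and Purbhoo [KP, Theorem 1.3(v)] prove the following. The Plücker coordinates $\Delta^\alpha$ of the span of the $F_i$, in the basis $u^j/j!$, are proportional to the eigenvalues of the operators
$$\sum_{|S|=|\alpha|}\ \sum_{\pi\in\mathfrak S_S}\chi^\alpha(\pi)\,\pi\prod_{i\notin S}z_i\qquad(S\subset\{1,\dots,n\})$$
on a common eigenvector in an irreducible representation of $\mathfrak S_n$. Here $\chi^\alpha$ is the irreducible character associated to $\alpha$. We write $f^\alpha$ for its degree.

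For fixed $S$, the operators $\frac{f^\alpha}{|\alpha|!}\sum_\pi\chi^\alpha(\pi)\pi$ are orthogonal projections with sum $1$. Hence
$$\sum_{|\alpha|=m}\frac{f^\alpha}{m!}\,|\Delta^\alpha/\Delta^\emptyset|\le\sum_{|S|=m}\prod_{i\in S}|z_i|^{-1}.$$
The hook content formula gives $\Delta^\alpha/\Delta^\emptyset=(c_\alpha/c_\emptyset)\,s_\alpha(1^N)\,|\alpha|!/f^\alpha$, where the Schur function value $s_\alpha(1^N)$ is at least $1$. Therefore
$$\|F\|_{0,t}\le|W(0)|\prod_i(1+t/|z_i|).$$
Now apply Jensen's formula on $|x'|=R$, and use $\log(1+t/|z|)-\log^+(R/|z|)\le t/R$. ∎

## 5. Attaching a Handle

In this section we prove Theorem A. We choose small parameters $K$, $\varsigma$ and $\rho_1$, in this order, and afterwards take $\theta$ small and $r$ large. We set
$$\rho_2:=\varsigma\rho_1,\qquad\rho_3:=C\sqrt\varsigma\,\rho_1,\qquad q_0:=c\rho_2^2,\qquad\mathcal P:=\{(x,y)\in\mathbb C^2:|x-\rho_1|,|y+\rho_1|\le10\rho_3\}.$$
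The box $\mathcal B$ consists of the real $(x,y,q)$ with $|x-\rho_1|,|y+\rho_1|\le\rho_3$ and $|\log(q/q_0)|\le1$.

The map $g$ pairs the discs of radius $\sqrt q$ about $y$ and $x$, so $\Gamma_g$ is a Schottky group. On the other discs, $|(g^{\pm1})'|\le C\varsigma^2$. Summing the Poincaré series syllable by syllable, we get $\delta(\Gamma_g)\le\delta+\varepsilon$ for small $\varsigma$.

We abbreviate
$$a_0:=r^{-2}\mathcal N(K;\rho_1),\qquad a_1:=r^{-2}\mathcal N(K;20\rho_1),\qquad a_2:=r^{-2}\mathcal N(K/2;20\rho_1).$$
For fixed $\theta>0$ and large $r$, Lemma 4.2 gives
$$c\theta^{2-\delta}/|\log\theta|\le a_0\le a_1\le a_2\le C\theta^{2-\delta}.$$

### 5.1. The Zeta Function

Taylor's formula gives
$$g'(\zeta)^sf(g\zeta)=q^s\sum_{n\ge0}c_n\,\frac{f^{(n)}(x)}{n!}\,\frac{\partial_y^ne_y(\zeta)}{n!},\qquad c_n:=\frac{(-q)^nn!}{(2s)_n},$$
and $g^{-1}=g_{y,x,q}$. By (4.1), $|c_{n+1}/c_n|\le C|q|$.

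We take the Schur complement of $1-L$ in the transfer operator of $\Gamma_g$. This shows that the twisted Selberg zeta function is $Z_{g,z}(s)=\mathcal Z(zq^s,z^{-1}q^s)$, where
$$\mathcal Z(t_+,t_-):=Z_0\det\left(1-\begin{pmatrix}t_+C_\rho&0\\0&t_-C_\rho\end{pmatrix}\begin{pmatrix}\mathcal K^+[x,y;\rho]&\mathcal K[x,x;\rho]\\\mathcal K[y,y;\rho]&\mathcal K^+[y,x;\rho]\end{pmatrix}\right)\tag{5.1}$$
and $C_\rho:=\operatorname{diag}(c_n\rho^{-2n})$. The determinant does not depend on $\rho$. It is holomorphic in $t_\pm$, in $(x,y)\in\mathcal P$ and in $|q|\le e^3q_0$.

On $\mathcal P$ and for $\rho\le\rho_2$, the matrices of the kernel $e_y(x)$ have norm at most $C'e^{C\sqrt\varsigma r}\le e^{Kr/4}$. Moreover, $|c_n|\rho_2^{-2n}\le2^{-n}$. We use $|\det(1-A-B)|\le\det(1+|A|)\det(1+|B|)$ together with (∗), and obtain
$$\log|\mathcal Z|\le\mathsf U:=a_1r^2+C'r\qquad\text{if }|t_\pm|\le e^{-Kr}.\tag{5.2}$$

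### 5.2. A Good Position for the Handle

For $0<\varrho,\varrho'\le1$, we set
$$m_N(x,y;\varrho,\varrho'):=\log\Bigl(|Z_0|\,(\varrho\varrho')^{-N(N-1)/2}\,\bigl\|\Lambda^N\mathcal K^+[x,y;\rho_2\varrho,\rho_2\varrho']\bigr\|\Bigr)-KrN$$
and $m:=\max_Nm_N$. We omit $\varrho'$ if it equals $\varrho$. These functions increase with $\varrho$ and $\varrho'$. They extend to $\varrho=\varrho'=0$, where only the leading $N\times N$ minor remains.

By (∗), we have $m\le\mathsf U$ and $m_N\le a_2r^2-KrN/2+O(r)$ on $\mathcal P$. In particular,
$$m_N\ge-2a_2r^2\quad\Longrightarrow\quad N\le Ca_2r/K\le r.\tag{5.3}$$

**Lemma 5.1.** *Let $(x,y)$ lie within $3\rho_3$ of $(\rho_1,-\rho_1)$, and suppose that $m(x,y;\varrho)\ge-a_2r^2$. Then there is a point $(x',y')$ within $\rho_3\sqrt\varrho$ of $(x,y)$ with*
$$m(x',y';0)\ge m(x,y;\varrho)-C(\varsigma\varrho)^{1/3}a_2r^2/K.$$

*Proof.* We halve the two radii alternately. Consider a step in $x$, with current radii $\varrho\asymp\varrho'$, and put $t=\varsigma\varrho$. Let $N$ attain the maximum in $m$. Comparing $m_N$ with $m_{N-1}$ and using (5.3), we see that the $N$-th singular value is at least $t^{Cr}$.

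Apply the kernel to the first $N$ right singular vectors. This gives functions $F_1,\dots,F_N$ of $x$, holomorphic on $D(\rho_1,\rho_1/2)$. By Lemma 4.1, the norm on this disc of any function in their span is at most $t^{-Cr}$ times its norm on $D(x,t\rho_1)$. By the three circles theorem, the same holds with $D(x',t\rho_1/2)$ in place of $D(x,t\rho_1)$, for all $|x'-x|\le\sqrt t\rho_1$.

We truncate the Taylor series at $\rho_1$ at degree $Cr\log(1/t)$. On all these small discs, the relative error is at most $t^r$. Lemma 4.3, with $R=\sqrt t\rho_1$, now provides a point $x'$ with
$$\log\|F\|_{x,t\rho_1}\le\log\|F\|_{x',t\rho_1/2}+C\sqrt t\,\log(1/t)\,Nr .$$
So $m$ decreases by at most $Ct^{1/3}a_2r^2/K$ when we pass from $(x,\varrho)$ to $(x',\varrho/2)$.

The steps in $y$ are the same. The losses and the displacements form geometric series. The total loss is less than $a_2r^2$, so (5.3) applies at every step. The limit of the points obtained is the required point. ∎

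We define the error term
$$E:=\bigl((a_1-a_0)\log(1/\varsigma)+\varsigma^{1/3}a_2/K\bigr)r^2 .$$

**Proposition 5.2.** *There is a point $(x_*,y_*)$ within $2\rho_3$ of $(\rho_1,-\rho_1)$ such that $m_*:=m(x_*,y_*;0)$ satisfies*
$$m_*\ge\max(\mathsf U-CE,\,-a_2r^2),\qquad m(x_*,y_*;\varrho)\le m_*+CE\varrho^{1/3}\quad(0\le\varrho\le1).$$

*Proof.* The function $\mathcal N(K;\rho_1,-\rho_1,\rho)$ is convex in $\log\rho$. Up to $O(r)$, it is at least $a_0r^2$ at $\rho=4\rho_1$ and at most $a_1r^2$ at $\rho=8\rho_1$. Hence it is at least $\mathsf U-CE$ at $\rho=\rho_2$. It is also nonnegative there, by Lemma 4.2.

By (∗) and Lemma 5.1, there is a point $P_1$ within $\rho_3$ of $(\rho_1,-\rho_1)$ with
$$m(P_1;0)\ge\max(\mathsf U-CE,\,-a_2r^2).$$
Put $E_1:=\mathsf U+1-m(P_1;0)$. Let $(x_*,y_*)$ maximize
$$m(P;0)-E_1\operatorname{dist}(P,P_1)/\rho_3$$
over $P\in\mathcal P$. This point lies within $\rho_3$ of $P_1$, and $m_*\ge m(P_1;0)$. At points within $\rho_3\sqrt\varrho$ of it, $m(\cdot\,;0)\le m_*+E_1\sqrt\varrho$. A second application of Lemma 5.1 gives the last inequality. ∎

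### 5.3. A Lower Bound for the Zeta Function

Let $J$ attain the maximum in $m_*$. By (5.3), $J\le Ca_2r/K$. We write $\mathcal Z=\sum t_+^Nt_-^jZ_{N,j}$. The coefficient of $z^J$ in $Z_{g,z}$ is then $q^{sJ}F$, where
$$F:=\sum_{j\ge0}q^{2sj}Z_{J+j,j}.$$
We put $q=q_0e^{-u+iv}$, so that $|q^s|=|q|^{2-\theta r}e^{-\lambda rv}$. The function $f:=\log|F|-KrJ$ is plurisubharmonic in $x$, $y$ and $u-iv$. Cauchy's estimate on $|t_+|=e^{-Kr}$ and (5.2) give
$$f\le\mathsf U\qquad\text{wherever }|q^s|\le e^{-Kr}.\tag{5.4}$$

The terms with $j\ge1$ could cancel the term with $j=0$ on a bounded set of parameters. We exclude this by going to infinity in a sector.

**Proposition 5.3.** *There is a point $(u_*,v_*)$, in a compact subset of $\{u>0,\ v>1\}$ depending only on $\Gamma_0$, such that*
$$f(x_*,y_*,u_*,v_*)\ge\mathsf U-CE\log^C(1/\varsigma).$$

*Proof.* We work at $(x_*,y_*)$. Let $\mathcal G$ be $Z_0$ times the leading $J\times J$ Taylor minor of $\mathcal K^+$, and put $F_0:=(-1)^J\mathcal G\prod_{n<J}c_n$. Then $e^{m_*+KrJ}=|\mathcal G|\rho_2^{J(J-1)}$.

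For $u\ge0$, let $\varrho=e^{-u/4}$ and $\rho=\rho_2\varrho$. Proposition 5.2 says that, for all $N$,
$$|Z_0|\,\|\Lambda^N\mathcal K^+[x_*,y_*;\rho]\|\le|\mathcal G|\,\rho_2^{J(J-1)}\varrho^{N(N-1)}\exp\bigl(Kr(N-J)+CE\varrho^{1/3}\bigr).\tag{5.5}$$
We expand (5.1) in principal minors. The ratio of consecutive entries of $C_\rho$ is at most $\frac12e^{-u/2}$. Summing over the index sets of size $J$, we get
$$|Z_{J,0}/F_0|\le\exp(CE\varrho^{1/3}).$$
Moreover, $Z_{J,0}/F_0$ is a power series in $q$ with constant term $1$.

Now let $j\ge1$. By the second inequality of Lemma 4.1, with $\rho'=4\rho_1$, the block matrix of kernels in (5.1) has the form
$$\binom1A\,\mathcal K^+[x_*,y_*;\rho]\,\begin{pmatrix}1&A'\end{pmatrix}+B .$$
Here $A,A',B$ have norm at most $(\varsigma\varrho)^{-Cr}$, and the upper left block of $B$ is zero.

Consider a principal submatrix with $J+j$ indices in the first block and $j$ in the second, and write it accordingly as $M_1+M_2$. The rank of $M_2$ is at most $2j$. Hence
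$$|\det(M_1+M_2)|\le\sum_{l\le2j}\binom{2j}l\|M_2\|^l\,\|\Lambda^{J+2j-l}M_1\|\le(\varsigma\varrho)^{-Crj}\max_{J\le N\le J+2j}\|\Lambda^N\mathcal K^+[x_*,y_*;\rho]\| .$$
The second inequality holds because $A$ and $A'$ enter through only $j$ rows and $j$ columns. With (5.5), this yields
$$|Z_{J+j,j}/F_0|\le(\varsigma\varrho)^{-Crj}\exp(CE\varrho^{1/3}).$$

Let $\Sigma$ be the sector $C_2u<v-1<2C_2u$, with $C_2$ large. In $\Sigma$ we have $|q^s|\le e^{-rv/8}$. For $v\ge T:=C\log(1/\varsigma)$, we also have $|q^{2s}|(\varsigma\varrho)^{-Cr}\le e^{-rv/8}$. In this range, therefore,
$$\log|F/F_0|\le CEe^{-u/12}.$$
For fixed $r$, the quotient $F/F_0$ tends to $1$ exponentially fast at infinity in $\Sigma$.

For $v\le T$, we use (5.4) and the bound $|c_n|\ge(c|q|n/r)^n$ for $n\le r$. They give
$$\log|F/F_0|\le\mathsf U-m_*+CJ^2\bigl(T+\log(r/J)\bigr)\le CE .$$
The last step holds for small $\theta$, because $J\le Ca_2r/K$ and $a_2\le C\theta^{2-\delta}$. The same computation gives $\log|F_0|-KrJ\ge\mathsf U-CE$ for $v\le T$.

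Map $\Sigma$ onto $\{\operatorname{Re}\zeta>0\}$ by a power. The two bounds combine to $\log|F/F_0|\le E'(1+|\zeta|)^{-2}$ with $E'=CET^C$. So
$$\Phi(\zeta):=E'\operatorname{Re}\frac1{1+\zeta}-\log|F/F_0|$$
is a nonnegative superharmonic function, and $\zeta\Phi(\zeta)\to E'$ as $\zeta\to+\infty$. Comparison with the Green function of the half-plane gives
$$\Phi(\zeta)\ge c\,\zeta^{-1}\min_{|\zeta'-2|\le1}\Phi(\zeta')\qquad\text{for large }\zeta>0 .$$
Hence this minimum is at most $CE'$, which proves the claim. ∎

Next we return to real parameters. Let $h(u,v)$ be the mean of $r^{-2}\log\max_{|z|=1}|Z_{g,z}(s)|$ over the real $(x,y)$ that occur in $\mathcal B$. Let $\omega$ be the harmonic measure of the square $[-1,1]\times[0,2]$ at its centre.

**Corollary 5.4.** *We have*
$$\int_{v=0}h\,d\omega\ \ge\ \frac{a_1}4-\frac{CE}{r^2}\log^C(1/\varsigma)-CK^2a_2-C\sum_\pm\int_0^{8K}v\,h^+(\pm1,v)\,dv .$$

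*Proof.* By (5.4), the function $\mathsf U-f$ is nonnegative for $v\ge8K$ and bounded $u$. Let $\bar d(u,v)$ be its mean over the real $(x,y)$. We apply the weak Harnack inequality in $x$, in $y$, and in $u-iv$, starting from Proposition 5.3. It shows that the mean of $\bar d$ over the disc of radius $\frac14$ about $(0,1)$ is at most $CE\log^C(1/\varsigma)$. Since $\bar d$ is superharmonic, $\int\bar d\,d\omega$ obeys the same bound.

On the side $v=0$ we have $|q^s|\ge1$, and so $\bar d\ge\mathsf U-r^2h$. On the vertical sides, for $v\le8K$, we have $|q^s|\ge e^{-8Kr}$, and so
$$\bar d\ge-r^2h^+-7KrJ\ge-r^2(h^++Ca_2).$$
The density of $\omega$ is $O(v)$ there. On the rest of the boundary, $\bar d\ge0$. ∎

### 5.4. Counting Resonances

It remains to find a value of $\theta$ at which the errors in Corollary 5.4 are small on average in $\lambda$. We use a Pólya peak.

*Proof of Theorem A.* Let $\overline{\mathcal N}(\theta,K',\rho)$ be the function (4.2) associated to $r^{-2}\mathcal N$. It is convex in $(\theta,K',\log\rho)$. By Lemma 4.2,
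$$\overline{\mathcal N}(0,K,\rho_0)\le\overline{\mathcal N}(0,K/4,\rho_0)\le o(1).$$
Put $\varphi(\theta):=\overline{\mathcal N}(\theta,K,\rho_1)$.

*Step 1: The peak.* Given $\theta$, let $\theta_1=c\theta|\log\theta|^{-1/\delta}$, and let $\vartheta$ maximize $\varphi(\theta')/\theta'^2$ on $[\theta_1,\theta_*]$. For large $r$, Lemma 4.2 gives
$$C\vartheta^{-\delta}\ge\varphi(\vartheta)/\vartheta^2\ge c\theta_1^{-\delta}/|\log\theta_1| .$$
Write $\varphi$ for $\varphi(\vartheta)$. We obtain
$$\vartheta\le\theta,\qquad\frac\varphi\vartheta\ge c\,\frac{\theta^{1-\delta}}{|\log\theta|^{1/\delta}},\qquad\varphi(B\vartheta)\le B^2\varphi\quad(1\le B\le\theta_*/\vartheta).\tag{5.6}$$
Moreover, $\vartheta^2/\varphi\to0$ as $\theta\to0$. From now on, $w=-\vartheta+i\lambda$.

We interpolate between the points $(B\vartheta,K,\rho_1)$ and $(0,K,\rho_0)$, with $1-1/B=\log20/\log(\rho_0/\rho_1)$. Convexity and (5.6) give
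$$\int(a_1-a_0)\,\eta\,d\lambda\le\frac{C\varphi}{\log(\rho_0/\rho_1)}+o(1).\tag{5.7}$$
Interpolating between $(3B\vartheta,K,\rho_1)$ and $(0,K/4,\rho_0)$, with weights $\frac13$ and $\frac23$, gives
$$\overline{\mathcal N}(B\vartheta,K/2,20\rho_1)\le3B^2\varphi+o(1)\qquad(1\le B\le\theta_*/3\vartheta).\tag{5.8}$$
In particular, $\int a_2\eta\,d\lambda\le3\varphi+o(1)$.

*Step 2: The vertical sides.* Fix real $x,y$. For $0\le k\le K$, we set
$$\Psi(w,k):=r^{-2}\log^+\sup\bigl\{|\mathcal Z|:\ |t_\pm|\le e^{-4}q_0^2e^{-kr},\ q=q_0e^{2\cos\phi},\ |\operatorname{Im}\phi|\le8k\bigr\}.$$
This function is bounded by $C'$. Extended to depend on $\operatorname{Re}k$, it is plurisubharmonic in $(w,k)$. So (4.2) applies.

For $\operatorname{Re}w=0$ and $k=0$, the parameter $q$ is real, $\operatorname{Re}s=2$ and $|t_\pm|\le|q^s|$. The series for $\log\mathcal Z$ over closed geodesics then converges absolutely, so $\overline\Psi(0,0)=o(1)$. For $k=K$, (5.2) and (5.8) give $\overline\Psi(B\vartheta,K)\le4B^2\varphi$. By convexity, with $B=K/k$,
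$$\overline\Psi(\vartheta,k)\le4K\varphi/k+o(1)\qquad\text{for }k\ge C'\vartheta .$$

For $C'\vartheta\le v\le8K$, the parameters that define $h(\pm1,v)$ are allowed in $\Psi(w,v/8)$. For smaller $v$ we use $h\le C'$. Therefore
$$\int\!\!\int_0^{8K}v\,h^+(\pm1,v)\,dv\,\eta\,d\lambda\le CK^2\varphi+C'\vartheta^2+o(1).$$

We now integrate Corollary 5.4 against $\eta$, and insert this bound together with (5.7) and (5.8):
$$\int\!\!\int_{v=0}h\,d\omega\,\eta\,d\lambda\ge\varphi\left(\frac14-CK^2-C\log^C(1/\varsigma)\Bigl(\frac{\varsigma^{1/3}}K+\frac1{\log(\rho_0/\rho_1)}\Bigr)\right)-C'\vartheta^2-o(1).$$
Choosing $K$, then $\varsigma$, then $\rho_1$, and finally $\theta$ small, we make the right-hand side at least $\varphi/8$.

*Step 3: The mean over the character.* The function $M(a):=\log\max_{|z|=e^a}|Z_{g,z}(s)|$ is convex, and $M(\pm r)\le C'r^2$. Hence $M(\pm1)\le M(0)+C'r-M(0)/r$. The weak Harnack inequality on the annulus $e^{-1}<|z|<e$ gives
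$$\frac1{2\pi}\int_{|z|=1}\log|Z_{g,z}(s)|\,|dz|\ge(1+C/r)M(0)-C'r .$$
Put $U(w):=r^{-2}\log|Z_{g,z}(2+rw)|$. By Step 2, the integral of $\int U(-\vartheta+i\lambda)\eta\,d\lambda$ over $(g,z)$ is at least $\varphi/10$. This integral is taken with respect to a fixed finite measure of bounded density on $\mathcal B\times\{|z|=1\}$.

*Step 4: Zeros.* The function $U$ is subharmonic. It is at most $C'$ on $|w|\le5$, and it is $O(r^{-2})$ on $\operatorname{Re}w\ge0$. By the Riesz decomposition, the integral of $|U|$ over $\{|\operatorname{Re}w|\le3\vartheta,\ |\operatorname{Im}w|\le1\}$ is at most $C'\vartheta$.

We pair $\Delta U$ with the test function $(2\vartheta-|\operatorname{Re}w-\vartheta|)^+\,\eta(\operatorname{Im}w)$. The zeros of $Z_{g,z}$ in its support are resonances counted by $N_{X_g,\chi_z}(\theta,r)$. Integration by parts gives
$$C\vartheta\,r^{-2}N_{X_g,\chi_z}(\theta,r)\ge\int U(-\vartheta+i\lambda)\,\eta\,d\lambda-C'\vartheta^2-O(r^{-2}).$$
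We integrate over $(g,z)$, and use Step 3 and (5.6). This proves the theorem. ∎
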